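\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Sg}{\mathcal{S}^{geo}}
\newcommand{\Se}{\mathcal{S}^{easy}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cl}[1]{[\![#1]\!]}

\begin{document}

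\title[Easy cycles for the analytic surgery group]{Easy cycles for the analytic surgery group\\ of Higson and Roe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley and Goffeng modelled the analytic surgery group by Baum--Douglas type cycles with virtual bundle data, and asked whether the ``easy'' cycles, which carry actual bundles, are enough. We answer this question. The group built from easy cycles injects into their group, and a class lies in the image exactly when its boundary pairs trivially with the graded ring generated by the cohomology classes that assembly detects. The easy model is therefore correct, integrally, whenever assembly is rationally injective. It is not correct in general, even for a torsion-free group and a completion lying between the reduced and the full one.
\end{abstract}

\maketitle

\section*{Introduction}

A secondary invariant records a reason for the vanishing of an index. Higson and Roe collected such invariants in their analytic surgery group \cite{HRSur}, and used it in \cite{HReta} to explain Keswani's rigidity theorem \cite{Kes} for the relative $\eta$-invariant of Atiyah, Patodi and Singer \cite{APS}. Deeley and Goffeng \cite{DG1,DG2,DG3} gave a model for this group in the style of Baum and Douglas \cite{BD}. For a countable group $\Gamma$ and a Banach algebra completion $\A$ of $\C[\Gamma]$, their group fits into an exact sequence
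\begin{equation}
\label{les}
K_*(B\Gamma)\xrightarrow{\mu}K_*(\A)\xrightarrow{r}\Sg_*(\Gamma,\A)\xrightarrow{\delta}K_{*-1}(B\Gamma)\xrightarrow{\mu}K_{*-1}(\A).
\end{equation}
The assembly map $\mu$ sends a cycle $(M,E,f)$ to the index of $E\otimes f^*\Lm$, where $\Lm=E\Gamma\times_\Gamma\A$ is the Mishchenko bundle.

The most direct reason for this index to vanish is that $M$ bounds a manifold over which $E\otimes f^*\Lm$ extends. Accordingly, an \emph{easy cycle} is a tuple $w=(W,\E,E,\alpha,f)$ in which
\begin{enumerate}
\item $W$ is a compact spin$^c$-manifold and $f:\partial W\to B\Gamma$ is continuous;
\item $\E\to W$ is an $\A$-bundle and $E\to\partial W$ is a complex vector bundle;
\item $\alpha$ is an isomorphism $\E|_{\partial W}\cong E\otimes f^*\Lm$.
\end{enumerate}
The cycles of $\Sg_*$ are more general: $\E$ and $E$ are replaced by formal differences $\E-\E'$ and $E-E'$. The extra terms account for much of the computation in \cite{DG2}, and the introduction of that paper poses the open question whether the group can be defined with easy cycles alone. The usual device of adding complementary bundles does not settle it. Doing so leaves copies of $f^*\Lm$ on the boundary, and these need not extend over $W$.

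To state the answer, let $\Se_*(\Gamma,\A)$ be the group of easy cycles modulo direct sum, bordism and vector bundle modification, all taken within easy cycles. There is a natural map $\iota:\Se_*\to\Sg_*$. We call a class $c\in\prod_kH^k(B\Gamma;\Q)$ \emph{detected} if $\langle c,\ch\,x\rangle=0$ for all $x\in\ker\mu$. Let $D(\Gamma,\A)$ be the space of detected classes, and let $R(\Gamma,\A)\subseteq H^*(B\Gamma;\Q)$ be the subalgebra generated by their homogeneous components. We assume throughout that the class $1$ is detected. This holds if $\A$ maps to the reduced $C^*$-algebra, or if some non-zero finite-dimensional unitary representation extends to $\A$ (Remark \ref{onedetected}).

\begin{introthm}
\label{main}
The sequence
\[
0\to\Se_*(\Gamma,\A)\xrightarrow{\iota}\Sg_*(\Gamma,\A)\xrightarrow{o}\Hom(R(\Gamma,\A),\Q),\qquad o(s)(c):=\langle c,\ch\,\delta(s)\rangle,
\]
is exact. In particular, $\iota$ is an isomorphism in both degrees if and only if $D(\Gamma,\A)$ is closed under cup products and under taking homogeneous components.
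\end{introthm}

The obstruction is rational, but the statement is integral. This matters for groups with torsion, where $\ker\mu$ typically consists of torsion classes on which relative $\eta$-invariants are non-trivial modulo $\Z$.

\begin{introcor}
\label{maincor}
If $\mu$ is rationally injective, then $\Se_*(\Gamma,\A)\cong\Sg_*(\Gamma,\A)$. In this case a class in $K_*(B\Gamma)$ has vanishing index if and only if it has a representative $(M,E,f)$ for which $(M,E\otimes f^*\Lm)$ is a boundary.
\end{introcor}

By \cite{STY}, the hypothesis holds for the reduced, full and $\ell^1$ completions of every group that coarsely embeds in Hilbert space. This covers amenable groups, hyperbolic groups and, by \cite{GHW}, linear groups. In general, however, the question has a negative answer.

\begin{introthm}
\label{examples}
\begin{enumerate}
\item There is a $C^*$-completion $\A$ of $\C[\Z^3]$ such that $\Sg_0(\Z^3,\A)\cong\Z$ and $\Se_0(\Z^3,\A)=0$.
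\item There are a finitely generated torsion-free group $\Gamma$ and a $C^*$-completion $\A$, between the reduced and the full one, such that the cokernel of $\iota$ contains elements of infinite order in both degrees.
\end{enumerate}
\end{introthm}

Part (2) combines a theorem of Hanke and Schick \cite{HS} with the recent counterexample to injectivity of the reduced assembly map in the preprint \cite{OAI}. No other result below depends on that preprint.

The obstruction is a variant of the classical fact that characteristic numbers of a boundary vanish. If $E\otimes f^*\Lm$ extends over $W$, then so do all products of its characteristic classes, whereas the index sees only certain linear combinations of them. For the converse we start from the bordism description of $K$-homology due to Jakob \cite{Jak} and Raven \cite{Rav}, which gives a virtual bundle that bounds. Adding $N$ copies of $f^*\Lm$ makes it an actual bundle. We show that the resulting bordism class is a polynomial in $N$ with torsion coefficients and no constant term, so that it vanishes for suitable $N$. The localization used here is modelled on the group completion theorem \cite{MS}.

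Theorem \ref{main} is a result about the model. It does not enlarge the class of groups for which Keswani's theorem is known. We also leave open whether its criterion holds for the reduced and the full completion of \emph{every} group.

The paper has five sections. Section \ref{prelim} defines the easy group, and Section \ref{obstruction} constructs the obstruction. Injectivity of $\iota$ is proved in Section \ref{injectivity} and its image is determined in Section \ref{construction}. Section \ref{applications} contains the examples and a formula for relative $\eta$-invariants.

\section{Preliminaries on geometric cycles}
\label{prelim}

For a unital Banach algebra $B$, a $B$-bundle is a locally trivial bundle of finitely generated projective $B$-modules. If $Y$ is compact, $K^0(Y;B)$ is the Grothendieck group of such bundles. We write $K_*(Y;B)$ for geometric $K$-homology with coefficients in $B$, omit $B$ when $B=\C$, and identify $K_*(pt;B)$ with $K_*(B)$. Ordinary homology and cohomology have rational coefficients. The Chern character
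\[
\ch[M,E,f]=f_*\big((\ch(E)\,\Td(M))\cap[M]\big)
\]
identifies $K_*(Y)\otimes\Q$ with $H_*(Y)$.

From \cite{DG1} we use the exactness of \eqref{les}, which is Theorem 3.8 there, and the form of its maps. The map $r$ regards a closed manifold with an $\A$-bundle as an easy cycle with empty boundary. On easy cycles, $\delta(w)=[\partial W,E,f]$.

\subsection{The easy group}

Let $w=(W,\E,E,\alpha,f)$ be an easy cycle. For a vector bundle $F\to W$, let $F\otimes w$ be the easy cycle obtained by tensoring $\E$, $E$ and $\alpha$ with $F$. For a spin$^c$ vector bundle $V\to W$ of even rank, let $\pi:W^V=S(V\oplus1_\R)\to W$ be the sphere bundle and $Q_V\to W^V$ the Bott bundle. The modification of $w$ is $w^V:=Q_V\otimes\pi^*w$.

If $V$ is trivial of even rank $q>0$, then $W^V=W\times S^q$ and $Q_V$ is pulled back from a bundle $Q\to S^q$. We have
\begin{equation}
\label{bott}
[Q]=d+\beta\in K^0(S^q),
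\end{equation}
where $d$ is the rank of $Q$ and $\beta$ is the Bott class. In this case we write $w\times S^q$ for $\pi^*w$.

We say that $w$ \emph{bounds} if there are a compact spin$^c$-manifold $Z$ with $\partial Z=W\cup_{\partial W}U$, an $\A$-bundle $\E_Z\to Z$, a vector bundle $E_U\to U$, a map $g:U\to B\Gamma$ and an isomorphism $\E_Z|_U\cong E_U\otimes g^*\Lm$, which together restrict to the data of $w$.

\begin{define}
The group $\Se_*(\Gamma,\A)$ is the abelian group generated by isomorphism classes of easy cycles, graded by the parity of $\dim W$, subject to the relations
\begin{enumerate}
\item[(E1)] $[w\,\dot\cup\,w']=[w]+[w']$;
\item[(E2)] $[w\oplus w']=[w]+[w']$ if $w$ and $w'$ have the same $W$ and $f$;
\item[(E3)] $[w]=0$ if $w$ bounds;
\item[(E4)] $[w^V]=[w]$.
\end{enumerate}
\end{define}

These are instances of the relations of \cite{DG1}, so $\iota$ is well defined. They also show that $r=\iota\circ r^e$ for a homomorphism $r^e:K_*(\A)\to\Se_*$.

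\begin{lemma}
\label{basic}
\begin{enumerate}
\item We have $r^e\circ\mu=0$.
\item For every vector bundle $F\to W$, the class of $F\otimes(w\times S^q)$ is zero.
\item If $(\partial W,E,f)$ is the boundary of some $(U,E_U,g)$, then $[w]\in\mathrm{im}\,r^e$.
\item Every element of $\Se_*$, and of $K_*(Y)$, is represented by a single cycle whose manifold has pure dimension and is stably framed, with the spin$^c$-structure given by the framing.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the closed cycle $(M,E\otimes f^*\Lm)$ bounds, with $Z=M\times[0,1]$ and $U=M\times\{1\}$. For (2), take $Z=W\times D^{q+1}$ and $U=\partial W\times D^{q+1}$. For (3), use $\alpha$ to glue $\E$ and $E_U\otimes g^*\Lm$ to an $\A$-bundle on the closed manifold $P=W\cup-U$. The cylinder $P\times[0,1]$ shows that $w\,\dot\cup-P$ bounds.

For (4), note that $w\,\dot\cup-w$ bounds, so every element is the class of one cycle. Modifying its components by trivial bundles makes the dimension pure. Finally, modify by the normal bundle $V$ of an embedding of even codimension in Euclidean space. The result is stably framed because $TW\oplus V$ is trivialized. The argument for $K_*(Y)$ is the same.
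\end{proof}

\subsection{Framed cycles}

We need the bordism description of $K$-homology (see \cite{Jak}, \cite[Chapter 4.5]{Rav} and \cite{DG1}) in the two cases $(Y,B)=(B\Gamma,\C)$ and $(Y,B)=(pt,\A)$. Let $\mathbf K$ be the $K$-theory spectrum of $B$. Its even spaces are $\mathbf K_q=K_0(B)\times BGL(B)$, and its structure maps are multiplication by the Bott class. Then
\begin{equation}
\label{spectral}
K_k(Y;B)\cong\pi_k(Y_+\wedge\mathbf K)=\varinjlim_{q\ \mathrm{even}}\pi^s_{k+q}(Y_+\wedge\mathbf K_q).
\end{equation}
A stably framed cycle $(M,\xi,f)$ with $\xi\in K^0(M;B)$ corresponds to the framed bordism class of $(f,\xi):M\to Y\times\mathbf K_0$. In particular, for $n\geq1$ the map $\pi_nBGL(B)\to K_n(pt;B)$, given by viewing a bundle on $S^n$ as a cycle, is an isomorphism.

\begin{lemma}
\label{framed}
Let $(M,\xi,f)$ be a stably framed cycle of pure dimension which is zero in $K_*(Y;B)$. For all large even $q$ there is a compact spin$^c$-manifold $U$ with $\partial U=M\times S^q$ such that $f$ extends to a map $U\to Y$ and $\xi\times\beta$ extends to a class in $K^0(U;B)$.
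\end{lemma}

\begin{proof}
At stage $q$ of \eqref{spectral} the cycle is represented by $(M\times S^q,\xi\times\beta,f)$. For large $q$ its class therefore vanishes in the summand $\pi^s_*(Y_+\wedge\mathbf K_q)$ of the framed bordism of $Y\times\mathbf K_q$. Its class in the complementary summand $\pi^s_*(Y_+)$ vanishes because $M\times S^q$ bounds $M\times D^{q+1}$.
\end{proof}

\section{The obstruction}
\label{obstruction}

\subsection{Characteristic classes of $\A$-bundles}

An $\A$-bundle $\E$ on a space $Y$ defines a map
\[
\mu_\E:K_*(Y)\to K_*(\A),\qquad[M,E,f]\mapsto[M,E\otimes f^*\E].
\]

\begin{define}
For a homomorphism $\phi:K_0(\A)\oplus K_1(\A)\to\Q$, let $\ch_\phi(\E)\in\prod_kH^k(Y)$ be the class such that $\langle\ch_\phi(\E),\ch\,x\rangle=\phi(\mu_\E(x))$ for all $x\in K_*(Y)$.
\end{define}

This class is natural in $Y$ and additive in $\E$. For a vector bundle $F$ we have $\mu_{F\otimes\E}(x)=\mu_\E(F\cap x)$, and hence
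\begin{equation}
\label{module}
\ch_\phi(F\otimes\E)=\ch(F)\,\ch_\phi(\E).
\end{equation}
Any homomorphism $\mathrm{im}\,\mu\to\Q$ extends to $K_*(\A)$. So the detected classes are exactly the classes $\ch_\phi(\Lm)$. By our standing assumption there is a $\phi_0$ with $\ch_{\phi_0}(\Lm)=1$, and we may take it to vanish on $K_1(\A)$.

\begin{remark}
\label{onedetected}
Suppose that $\A$ has a continuous unital homomorphism to a $C^*$-algebra with a tracial state $\tau$. Since $\Lm$ is flat, the index theorem for traces \cite{Sch} gives $\tau_*\mu(x)=\langle1,\ch\,x\rangle$ for $x\in K_0(B\Gamma)$. Thus $1$ is detected.
\end{remark}

\subsection{Boundaries of easy cycles}

\begin{prop}
\label{necessary}
For every easy cycle $w$ and every $c\in R(\Gamma,\A)$, we have $\langle c,\ch\,\delta(w)\rangle=0$.
\end{prop}

\begin{proof}
Put $M=\partial W$, and let $C\subseteq H^*(M)$ be the image of $H^*(W)$. It is a finite-dimensional graded unital subalgebra. It contains $\Td(M)$, and evaluation on $[M]$ vanishes on it. It therefore suffices to show that $\ch(E)f^*c\in C$.

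By \eqref{module}, the restriction of $\ch_\phi(\E)$ to $M$ is $\ch(E)f^*\ch_\phi(\Lm)$. Hence
\begin{equation}
\label{linear}
\ch(E)f^*c'\in C\quad\text{for all }c'\in D(\Gamma,\A).
\end{equation}
Taking $c'=1$ gives $\ch(E)\in C$. Let $e\in H^0(M)$ be the characteristic function of the set where $E\neq0$. It is a polynomial in $\ch_0(E)$, so $e\in C$.

The class $\ch(E)$ lies in $eC$ and is invertible in $eH^*(M)$. As $eC$ is finite-dimensional, it is invertible in $eC$. Now \eqref{linear} gives $ef^*c'\in eC$ for every detected class $c'$. Since $eC$ is a graded algebra, $ef^*c\in eC$ for every $c\in R(\Gamma,\A)$. Multiplying by $\ch(E)$ finishes the proof.
\end{proof}

\begin{remark}
The proof works equally well with a formal difference $\E-\E'$ in place of $\E$. So of the two extra bundles in a general cycle, it is $E'$ that cannot always be dispensed with.
\end{remark}

\section{The easy relations suffice}
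\label{injectivity}

As noted in the introduction, multiples of $f^*\Lm$ need not extend over the manifold underlying a general cycle. For an easy cycle they do, in a controlled way.

\begin{lemma}
\label{background}
Let $w$ be an easy cycle such that $\E$ is non-zero on every component of $W$, and let $d$ and $m_0$ be positive integers. There are a vector bundle $F=\C^d\oplus F'$ on $W$ and an integer $m\geq m_0$ such that $F|_{\partial W}\otimes E\cong\C^m$.
\end{lemma}

\begin{proof}
Closed components impose no condition, so assume there are none. The even class $a=\ch_{\phi_0}(\E)$ restricts to $\ch(E)$ on $\partial W$. The bundle $E$ has positive rank everywhere, so the degree zero part of $a$ is positive on each component of $W$. Thus $a$ is invertible.

Choose $\zeta\in K^0(W)$ with $\ch(\zeta)=m_1a^{-1}$ for some positive integer $m_1$. Then $\zeta|_{\partial W}\cdot[E]-m_1$ is a torsion element of $K^0(\partial W)$. After passing to a multiple of $\zeta$, we may assume it is zero. For large $j$, the class $j\zeta$ has rank greater than $d+\dim W$ on each component. It is then represented by a vector bundle $F$ with a trivial summand of rank $d$. The bundle $F|_{\partial W}\otimes E$ is stably trivial of rank $m=jm_1>\dim\partial W$, hence trivial.
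\end{proof}

\begin{prop}
\label{closedup}
If $w$ is an easy cycle with $\delta(w)=0$, then $[w]\in\mathrm{im}\,r^e$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(4), we may assume that $W$ is stably framed of pure dimension. Components on which $\E=0$ represent zero by (E2), and we discard them. Put $M=\partial W$.

Lemma \ref{framed} provides an even $q>0$, a manifold $U$ with $\partial U=M\times S^q$, an extension $g:U\to B\Gamma$ of $f$, and a class $\eta\in K^0(U)$ extending $[E]\times\beta$. Discard the closed components of $U$. Then $\eta$ has rank zero.

Apply Lemma \ref{background}, with $d$ as in \eqref{bott} and $m_0>\dim U$, and put
\[
w':=(Q\oplus F')\otimes(w\times S^q).
\]
By (E2), (E4) and Lemma \ref{basic}(2), we have $[w']=[w]$. The vector bundle of $w'$ on $M\times S^q$ is $(Q\oplus F')\otimes E$, whose class is
\[
[E]\times\beta+[F\otimes E]=[E]\times\beta+m.
\]
Since $m>\dim U$, the class $\eta+m$ is represented by a vector bundle $E_U$. Its restriction to $\partial U$ is stably isomorphic to $(Q\oplus F')\otimes E$, and hence isomorphic to it. Lemma \ref{basic}(3) now applies to $w'$.
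\end{proof}

\begin{cor}
\label{injective}
The map $\iota$ is injective.
\end{cor}

\begin{proof}
If $\iota[w]=0$, then $\delta(w)=0$, so $[w]=r^e(y)$ for some $y\in K_*(\A)$. Then $r(y)=0$, so $y\in\mathrm{im}\,\mu$ by \eqref{les}. Lemma \ref{basic}(1) gives $[w]=0$.
\end{proof}

\section{Constructing easy cycles}
\label{construction}

In this section we prove the converse of Proposition \ref{necessary}.

\begin{theorem}
\label{sufficient}
Let $x\in K_*(B\Gamma)$. If $\mu(x)=0$ and $\langle c,\ch\,x\rangle=0$ for all $c\in R(\Gamma,\A)$, then $x=\delta(w)$ for some easy cycle $w$.
\end{theorem}

Fix such an $x$. Write $x=[M,E,f]$ with $M$ stably framed of pure dimension. Apply Lemma \ref{framed} to the cycle $(M,E\otimes f^*\Lm)$, which represents $\mu(x)=0$, and fix an even $q>0$ for which its conclusion holds. Put
\[
M':=M\times S^q,\qquad n:=\dim M'.
\]
We write $f$ also for the induced map $M'\to B\Gamma$, and set $L:=f^*\Lm\to M'$. By the choice of $q$,
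\begin{equation}
\label{virtual}
([E]\times\beta)\cdot[L]\in K^0(M';\A)\ \text{ extends over a spin$^c$ null-bordism of }M'.
\end{equation}

Choose a vector bundle $E_n\to M'$ with class $[E]\times\beta+n$. For $N\geq n$ put $E_N:=E_n\oplus\C^{N-n}$. Cycles on $M'$ whose bundle is pulled back from $M$ are boundaries. So by \eqref{bott} and vector bundle modification,
\begin{equation}
\label{representsx}
[M',E_N,f]=x\quad\text{for all }N\geq n.
\end{equation}
We will show that $(M',E_N\otimes L)$ is a boundary for suitable $N$.

\subsection{The rational calculation}

Let $BGL(\A)=\varinjlim BGL_N(\A)$. The components of positive degree of $\ch_\phi$ of the universal bundles are compatible with stabilization. They therefore define classes in $H^*(BGL(\A))$.

\begin{lemma}
\label{separate}
As $\phi$ varies, these classes generate a unital subalgebra of $H^*(BGL(\A))$ which separates the elements of $H_*(BGL(\A))$.
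\end{lemma}

\begin{proof}
Call the subalgebra $C$. We argue by induction on the degree $k$, the case $k=0$ being clear. Suppose that $z\in H_k$ is annihilated by $C$, where $k>0$. For $a,b\in C$ we have $\langle a\otimes b,\Delta z\rangle=\langle ab,z\rangle=0$. By induction, the functionals $a\otimes b$ separate the elements of $H_i\otimes H_{k-i}$ for $0<i<k$. Hence $z$ is primitive.

The space $BGL(\A)$ is a connected homotopy associative $H$-space. By \cite[Appendix]{MM}, its primitive homology is the image of the rational Hurewicz map. So $z$ is the image of some $\gamma\in\pi_kBGL(\A)\otimes\Q\cong K_k(\A)\otimes\Q$. By the definition of $\ch_\phi$, we have $\phi(\gamma)=\langle\ch_\phi,z\rangle=0$ for every $\phi$. Thus $\gamma=0$.
\end{proof}

\begin{lemma}
\label{rational}
For each $N\geq n$, the classifying map of $E_N\otimes L$ sends $[M']$ to zero in $H_n(BGL(\A))$.
\end{lemma}

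\begin{proof}
Put $s=\ch(\beta)\in H^q(S^q)$. Let $T\subseteq H^*(M')$ be the span of the classes
\[
f^*c\times1\quad\text{and}\quad\ch_i(E)f^*c\times s,\qquad c\in R(\Gamma,\A),\ i\geq0.
\]
This is a graded subalgebra, because $s^2=0$. By \eqref{module},
\[
\ch_\phi(E_N\otimes L)=\big(N+\ch(E)\times s\big)f^*\ch_\phi(\Lm),
\]
so all components of this class lie in $T$. By Lemma \ref{separate}, it remains to see that evaluation on $[M']$ vanishes on $T$.

This is clear for $f^*c\times1$. For the other generators, take $c$ homogeneous. Since $\Td(M)=1$, the number $\langle\ch_i(E)f^*c,[M]\rangle$ is either zero for degree reasons or equal to $\langle c,\ch\,x\rangle$. The latter is zero by hypothesis.
\end{proof}

\subsection{The integral calculation}

Let $\mathfrak B=\coprod_PB\mathrm{Aut}(P)$, where $P$ runs over the isomorphism classes of finitely generated projective $\A$-modules. This space classifies $\A$-bundles, and direct sum makes $\Sigma^\infty_+\mathfrak B$ a homotopy commutative ring spectrum. Let $h^*$ be the associated multiplicative cohomology theory.

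An $\A$-bundle $\E$ on a compact manifold $Y$ has a classifying map $Y\to\mathfrak B$. This map defines an element $\cl\E\in h^0(Y)$, and
\[
\cl{\E\oplus\E'}=\cl\E\,\cl{\E'}.
\]
Put $t:=\cl\A\in h^0(pt)$. Every $\A$-bundle on $Y$ is a summand of a trivial one, so $\cl\E$ is a unit in $h^0(Y)[t^{-1}]$. We obtain a natural homomorphism from $K^0(Y;\A)$ to the group of units of $h^0(Y)[t^{-1}]$, which we also denote by $\cl\cdot$.

Write $\Omega_*$ for spin$^c$ bordism. Pairing with the fundamental class of $M'$ gives an $h^0(pt)$-linear map
\[
\int:h^0(M')\to\Omega_n(\mathfrak B).
\]
It sends $\cl\E$ to the bordism class of $(M',\E)$, and it vanishes on classes that extend over a null-bordism of $M'$. The latter property persists after inverting $t$. Define
\[
a_N:=\int\cl{E_N\otimes L}\in\Omega_n(\mathfrak B),\qquad N\geq n.
\]

\begin{prop}
\label{vanishes}
There is an $N\geq n$ with $a_N=0$.
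\end{prop}

\begin{proof}
The fibres of $L$ are isomorphic to $\A$. Hence $\nu:=\cl L-t\in h^0(M')$ vanishes on the $0$-skeleton of $M'$, and therefore $\nu^{n+1}=0$.

We first work in $\Omega_n(\mathfrak B)[t^{-1}]$. Put $u:=\cl{([E]\times\beta)\cdot[L]}$. Since $[E_N]=[E]\times\beta+N$, we have $\cl{E_N\otimes L}=u(t+\nu)^N$. Consequently
\begin{equation}
\label{polynomial}
t^{-N}a_N=\sum_{j=0}^n\binom Nj\,b_j,\qquad b_j:=\int u\,(\nu/t)^j.
\end{equation}
By \eqref{virtual}, $b_0=0$.

Fix $N\geq n$. By Lemma \ref{rational}, there is a $k$ such that the classifying map of $(E_N\otimes L)\oplus\A^k$ sends $[M']$ to zero in $H_n(BGL_{N+k}(\A))$. The manifold $M'$ is stably framed, and framed bordism is rationally ordinary homology. So $t^ka_N$ is a torsion element.

Thus the polynomial in \eqref{polynomial} vanishes rationally at all $N\geq n$, and each $b_j$ is torsion. Let $m>0$ annihilate $b_1,\dots,b_n$. If $m\cdot n!$ divides $N$, then $m$ divides $\binom Nj$ for $1\leq j\leq n$. For all such $N$, the element $a_N$ vanishes in $\Omega_n(\mathfrak B)[t^{-1}]$.

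It remains to remove the localization. For $N\geq2n$ we have, in $\Omega_n(\mathfrak B)$ itself,
\[
a_N=\int\cl{E_n\otimes L}\,(t+\nu)^{N-n}=t^{N-2n}\sum_{j=0}^n\binom{N-n}{j}b'_j,
\]
where $b_j':=t^{n-j}\int\cl{E_n\otimes L}\,\nu^j$ does not depend on $N$. Let $\Sigma$ be the subgroup generated by $b'_0,\dots,b'_n$. The kernel of $\Sigma\to\Omega_n(\mathfrak B)[t^{-1}]$ is finitely generated, so it is annihilated by a single power $t^l$.

Take $N\geq2n+l$ divisible by $m\cdot n!$. Then $a_N=t^{N-2n}z$ with $z$ in this kernel, and so $a_N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Choose $N$ as in Proposition \ref{vanishes}. There are a compact spin$^c$-manifold $W$ with $\partial W=M'$, an $\A$-bundle $\E\to W$ and an isomorphism $\alpha:\E|_{M'}\cong E_N\otimes f^*\Lm$. The easy cycle $(W,\E,E_N,\alpha,f)$ has boundary $x$, by \eqref{representsx}.
\end{proof}

\subsection{Proof of the main theorem}

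\begin{proof}[Proof of Theorem \ref{main}]
The map $\iota$ is injective by Corollary \ref{injective}, and $o\circ\iota=0$ by Proposition \ref{necessary}. Suppose that $o(s)=0$. By \eqref{les}, $\mu(\delta(s))=0$, so Theorem \ref{sufficient} gives an easy cycle $w$ with $\delta(w)=\delta(s)$. Then $s-\iota[w]$ lies in $\mathrm{im}\,r$, which is contained in $\mathrm{im}\,\iota$. This proves exactness.

The image of $\delta$ is $\ker\mu$. Hence $o=0$ in both degrees if and only if $R(\Gamma,\A)\subseteq D(\Gamma,\A)$. This inclusion holds if $D(\Gamma,\A)$ is closed under products and homogeneous components. Conversely, the inclusion implies that every class with all homogeneous components in $R(\Gamma,\A)$ is detected, since a homology class has only finitely many components. This applies to the components of detected classes and to products of detected classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
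If $\ker\mu$ is a torsion group, then every class is detected and $\ch$ vanishes on $\ker\mu$. Apply Theorems \ref{main} and \ref{sufficient}.
\end{proof}

\section{Examples and relative $\eta$-invariants}
\label{applications}

\subsection{Free abelian groups}

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Let $\Gamma=\Z^3$, so that $C^*(\Gamma)=C(\T^3)$. Let $Y\subseteq\T^3$ be the complement of a small open ball, and put $\A=C(Y)$. A non-zero trigonometric polynomial cannot vanish on $Y$, so $\A$ is a completion of $\C[\Gamma]$.

The assembly map $K_*(B\Gamma)\to K^*(\T^3)$ is an isomorphism, and under the Chern characters it takes $H_k(B\Gamma)$ onto $H^k(\T^3)$ \cite{Lus}. Restriction to $Y$ is surjective on $K$-theory. Its kernel is infinite cyclic, with Chern character in $H^3(\T^3)$. So the assembly map for $\A$ is surjective, and its kernel is generated by an odd class $x$ with $0\neq\ch\,x\in H_3(B\Gamma)$. By \eqref{les}, $\delta$ identifies $\Sg_0(\Gamma,\A)$ with $\Z x$.

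The detected classes are those of degree at most $2$. They generate $H^*(B\Gamma)$, so $o$ is injective. Theorem \ref{main} gives $\Se_0(\Gamma,\A)=0$.
\end{proof}

\begin{remark}
The ball can be chosen to avoid finitely many given characters, so any given pair of finite-dimensional unitary representations can be made to extend to $\A$. Note also that the criterion of Theorem \ref{main} is strictly weaker than rational injectivity. For $\Gamma=\Z$ and $\A=C(Y)$ with $Y$ a closed arc, the detected classes form the subring $H^0(B\Gamma)$.
\end{remark}

\subsection{A completion between the reduced and the full one}

We use the following two results.

\begin{theorem}[\cite{HS}]
\label{hankeschick}
For every discrete group $G$, every class in the subring of $H^*(BG)$ generated in degrees at most $2$ is detected for $C^*_{\bf full}(G)$.
\end{theorem}

\begin{theorem}[\cite{OAI}; see also the summary in {\cite[\S9.4.2]{Xie}}]
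\label{openai}
There are a finitely generated torsion-free group $G$, an embedding $\Z^2\to G$ and a class $c\in H^2(BG)$ with the following properties. The class $c$ evaluates to $1$ on the torus $B\Z^2$, and the Bott class of $C^*(\Z^2)$ maps to zero in $K_0(C^*_{\bf red}(G))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
Take $G$ and $c$ from Theorem \ref{openai}. Let $x\in K_0(BG)$ be the class of the torus, with a spin structure and the trivial line bundle. Then $\ch\,x\in H_2(BG)$ and $\langle c,\ch\,x\rangle=1$, while the reduced assembly of $x$ is zero. By Theorem \ref{hankeschick}, its full assembly is non-zero. In particular, $G$ is not amenable.

Put $B=C^*_{\bf full}(G)$. Let $\varepsilon:B\to\C$ be the trivial representation, and let $I$ be the intersection of $\ker\varepsilon$ with the kernel of the regular representation. Since $G$ is not amenable, $B/I\cong C^*_{\bf red}(G)\oplus\C$. The Dirac operator on the torus has index zero, so $\mu(x)$ vanishes in $K_0(B/I)$. It therefore lifts to a class $z\in K_0(I)$.

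Now let $\Gamma=G\times G\times\Z$, so that $C^*_{\bf full}(\Gamma)=B\otimes_{\max}B\otimes C(\T)$. Let $J$ be the closed ideal generated by $I\otimes I\otimes C(\T)$, and put
\[
\A:=C^*_{\bf full}(\Gamma)/J.
\]
The regular representation of $\Gamma$ vanishes on $J$, so $\A$ lies between the reduced and the full completion.

Because $\varepsilon(I)=0$, the three coordinate projections of $\Gamma$ induce homomorphisms from $\A$ to $B$, $B$ and $C(\T)$. By naturality of assembly and Theorem \ref{hankeschick}, the two pullbacks $c_1,c_2\in H^2(B\Gamma)$ of $c$ are detected for $\A$. So is the pullback $\theta\in H^1(B\Gamma)$ of the generator of $H^1(B\Z)$. Thus $c_1c_2$ and $c_1c_2\theta$ lie in $R(\Gamma,\A)$.

Let $y\in K_*(B\Z)$ be the class of a point or of the circle. Assembly is compatible with exterior products. So the full assembly of $x\times x\times y$ is the image of
\[
z\times z\times\mu(y)\in K_*\big(I\otimes_{\max}I\otimes C(\T)\big),
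\]
and it vanishes in $K_*(\A)$. By \eqref{les}, $x\times x\times y=\delta(s)$ for some $s\in\Sg_*(\Gamma,\A)$. We have $o(s)(c_1c_2)=\pm1$ if $y$ is a point, and $o(s)(c_1c_2\theta)=\pm1$ if $y$ is the circle. In both cases no non-zero multiple of $s$ lies in the image of $\iota$.
\end{proof}

\subsection{Relative $\eta$-invariants}

Let $\sigma_1,\sigma_2:\Gamma\to U(k)$ be representations that extend continuously to $\A$. In \cite{DG2} the relative $\eta$-invariant is turned into a homomorphism $\rho_{\sigma_1,\sigma_2}\circ\Phi_\A:\Sg_0(\Gamma,\A)\to\R$. Its definition on a general cycle involves six Atiyah--Patodi--Singer indices and several correction terms. Theorem \ref{main} reduces it to a single integral.

\begin{cor}
Suppose that the criterion of Theorem \ref{main} holds; for instance, suppose that $\mu$ is rationally injective. Then every $s\in\Sg_0(\Gamma,\A)$ is represented by an easy cycle $(W,\E,E,\alpha,f)$, and
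\[
\rho_{\sigma_1,\sigma_2}\circ\Phi_\A(s)=\int_W\big(\ch(\nabla_1)-\ch(\nabla_2)\big)\wedge\Td(\nabla_W).
\]
Here $\nabla_i$ is any Hermitian connection on $\E\otimes_{\sigma_i}\C^k$ which, near $\partial W$, is of product type and is induced through $\alpha$ by one fixed Hermitian connection on $E$ and the flat connection of $\sigma_i$.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{main}. Let $D_i$ be the Dirac operator on $W$ twisted by $\nabla_i$. By \cite[Section 3]{DG2}, the left hand side is the sum of $\mathrm{ind}_{APS}(D_1)-\mathrm{ind}_{APS}(D_2)$ and the relative $\eta$-invariant of $(\partial W,E,f)$. By the index theorem of \cite{APS}, this sum is the stated integral.
\end{proof}

\end{document}
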